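\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\overline H}
\newcommand{\bL}{\overline L}
\newcommand{\bG}{\beta_\Gamma}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bv}{\bar v}

\begin{document}

\title[Homogenization on Nilpotent Covers]{On the Homogenization of the Hamilton--Jacobi Equation on Nilpotent Covers: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
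\subjclass[2020]{35B27, 35F21 (primary), 20F69, 35R03, 37J51 (secondary)}

\begin{abstract}
We give a short proof of Sorrentino's homogenization theorem for Tonelli Hamiltonians that are invariant under a co-compact action of a nilpotent group. The limit equation is obtained by comparing the rescaled solutions with plane waves. This requires only the weak KAM theorem and Guivarc'h's coarse estimate for word length. The Hopf--Lax formula and uniqueness for the limit problem are proved directly, with no growth condition.
\end{abstract}

\maketitle

\section{Introduction}

Lions, Papanicolaou and Varadhan \cite{LPV} showed that a $\Z^n$-periodic Hamilton--Jacobi equation on $\R^n$ is governed at large scales by an equation that does not depend on position. Contreras, Iturriaga and Siconolfi \cite{CIS} extended this to abelian covers of closed manifolds, and Contreras and Estrada \cite{CE} reproved that extension with perturbed test functions. Sorrentino \cite{Sor} treated covers with a nilpotent deck group $\G$. The limit equation then lives on the asymptotic cone $G_\infty$ of $\G$, which is a Carnot group.

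\subsection{Main Goal}
Our goal is to simplify the proof of the theorem of \cite{Sor}. The original proof, the only one we know of, computes the limit of the rescaled minimal action between two points. It uses Pansu's sharp asymptotics for distances in $\G$ \cite{Pansu}, velocity bounds for minimizers, Mather's asymptotics on the abelian cover \cite{Mather}, and a discretization of curves whose endpoint error is controlled by lemmas of Breuillard and Le Donne \cite{BL}. The limit equation and its uniqueness are then taken from Balogh, Calogero and Pini \cite{BCP}.

We use none of these results. To first order at the scale of the dilations, a test function on $G_\infty$ is a constant plus a homomorphism $G_\infty\to\R$. For each such homomorphism, the cell problem gives an exact solution of the rescaled equation, which we call a plane wave. Since solutions propagate at finite speed, one comparison with a plane wave yields both viscosity inequalities for any limit of the rescaled solutions. The value of the speed plays no role, so distances in $\G$ are needed only up to a constant factor. In particular, we never have to construct an almost minimizing curve in the cover with prescribed endpoints.

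\subsection{Main Results}
Let $\G$ act on a Riemannian manifold $(X,d)$, and put $M=X/\G$ and $d_\e=\e d$. The group $G_\infty$ has dilations $\delta_\lambda$, a Carnot--Carath\'eodory distance $d_\infty$, and a projection $\pi$ onto its first stratum $V_1\simeq\fg_\infty/[\fg_\infty,\fg_\infty]$. There is a natural linear surjection $q:H_1(M;\R)\to V_1$. These objects are recalled in Section \ref{setting}. With $\alpha$ and $\beta$ denoting Mather's functions on $M$, set
\begin{equation}\label{effective}
\bG(\xi):=\min_{q(h)=\xi}\beta(h)\quad(\xi\in V_1),\qquad \bH(p):=\alpha(q^*p)\quad(p\in V_1^*).
\end{equation}

\begin{MainTheorem}[Sorrentino]
Let $X$ be a connected complete Riemannian manifold without boundary. Let $\G$ be a finitely generated torsion-free nilpotent group with a free, properly discontinuous and co-compact action on $X$ by isometries. Let $H:T^*X\to\R$ be a $\G$-invariant Tonelli Hamiltonian, with Lagrangian $L$. Suppose that $f_\e:(X,d_\e)\to\R$ are equi-Lipschitz and converge locally uniformly to $\bar f:G_\infty\to\R$ (Definition \ref{defconv}). Let
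\begin{equation}\label{lax}
v^\e(x,t)=\inf\Big\{f_\e(c(0))+\int_0^tL(c,\e\dot c)\,ds\ \Big|\ c\in C^1([0,t],X),\ c(t)=x\Big\}
\end{equation}
be the solution of $\partial_tv^\e+H(x,\frac1\e\partial_xv^\e)=0$ with $v^\e(\cdot,0)=f_\e$. Then:
\begin{itemize}
\item[i)] As $\e\to0$, $v^\e$ converges uniformly on compact subsets of $G_\infty\times[0,\infty)$ to the function given by $\bv(\cdot,0)=\bar f$ and
\[
\bv(\bx,t)=\inf_{\by\in G_\infty}\Big\{\bar f(\by)+t\bL\big(\delta_{1/t}(\by^{-1}\bx)\big)\Big\}\qquad(t>0).
\]
The function $\bL:G_\infty\to\R$ does not depend on the initial data. It is superlinear: for every $A>0$ there is $B\ge0$ with $\bL\ge A\,d_\infty(e,\cdot)-B$. It is convex:
\[
\bL\big(\delta_\lambda(\bx)\cdot\delta_{1-\lambda}(\by)\big)\le\lambda\bL(\bx)+(1-\lambda)\bL(\by)\qquad(0<\lambda<1).
\]
\item[ii)] If $\cH_{\bx}$ is the set of absolutely continuous horizontal curves $[0,1]\to G_\infty$ from $e$ to $\bx$, then
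\[
\bL(\bx)=\inf_{\sigma\in\cH_{\bx}}\int_0^1\bG(\pi\dot\sigma(s))\,ds .
\]
\item[iii)] $\bH$ is the convex conjugate of $\bG$, and $\bv$ is the unique continuous viscosity solution of
\begin{equation}\label{HJ}
\partial_tu+\bH(\nabla_\cH u)=0\quad\text{in }G_\infty\times(0,\infty)
\end{equation}
with $u(\cdot,0)=\bar f$.
\end{itemize}
\end{MainTheorem}

\begin{Rem}
The proof in \cite{Sor} is written under the assumption $H_1(X;\R)=0$. Then $q$ is an isomorphism and $\bG=\beta$. For the general case, \cite{Sor} speaks of restricting $\beta$ to a subspace. This has to be read as in \eqref{effective}, the formula of \cite{CIS} for abelian subcovers: the function that is restricted is $\alpha$. For example, take $X=\R\times(\R/\Z)$, $\G=\Z$ and $L=\frac12v_1^2+\frac12(v_2-1)^2$. The effective Lagrangian is $\frac12\xi^2$, while every restriction of $\beta$ to a linear subspace equals $\frac12$ at the origin. We make no assumption on $H_1(X;\R)$.
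\end{Rem}

\begin{Rem}
The strategy of combining compactness, finite speed of propagation and affine data goes back to \cite{LPV}. The passage from monotonicity to viscosity inequalities is also familiar from Barles and Souganidis \cite{BS}. Convergence of spaces up to a constant factor is used in \cite{CIS,CE}. Our point is that these ideas suffice in the nilpotent case. The Hopf--Lax formula on Carnot groups is due, for general convex Hamiltonians, to \cite{BCP}. Uniqueness without growth conditions is known on $\R^n$ \cite{Str} and for Tonelli Hamiltonians on manifolds \cite{Fathi24}. Our proof of it on $G_\infty$ uses two classical tools, reparametrization of curves and smoothing of subsolutions by convolution.
\end{Rem}

\subsection{Organization of the Article}
{\sc Section} \ref{setting} fixes the notation and constructs the plane waves. {\sc Section} \ref{geometry} compares $(X,d_\e)$ with $G_\infty$. {\sc Section} \ref{proofsec} proves the Main Theorem. {\sc Appendix} \ref{app}, which is not needed for the proof, recovers $\bL$ as a limit of minimal actions.

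\section{Setting: Nilpotent Groups and Invariant Tonelli Hamiltonians}\label{setting}

\subsection{The Limit Group}
Let $G$ be the Malcev closure of $\G$, the simply connected nilpotent Lie group that contains $\G$ as a co-compact lattice. We identify $G$ with its Lie algebra $\fg$ by the exponential map. Thus $e=0$, and the product $*$ of $G$ is the Baker--Campbell--Hausdorff polynomial.

Write $\fg=V_1\oplus\dots\oplus V_r$, where $\fg^{(i)}=V_i\oplus\fg^{(i+1)}$ and $\fg^{(i)}$ is the lower central series. Let $\pi$ be the projection onto $V_1$, and let $\delta_\lambda$ act on $V_i$ as multiplication by $\lambda^i$. Since $[V_i,V_j]\subset\fg^{(i+j)}$, the brackets $\delta_\e[\delta_{1/\e}\,\cdot\,,\delta_{1/\e}\,\cdot\,]$ converge as $\e\to0$. Their limit is the bracket of the graded algebra $\fg_\infty$. Hence
\begin{equation}\label{products}
\bx*_\e\by:=\delta_\e\big(\delta_{1/\e}\bx*\delta_{1/\e}\by\big)\longrightarrow\bx\cdot\by\qquad\text{locally uniformly},
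\end{equation}
where the dot, often omitted, is the product of $G_\infty$. For all these products the inverse of $\bx$ is $-\bx$, and $\pi$ is a homomorphism to $(V_1,+)$. The $\delta_\lambda$, $\lambda>0$, are automorphisms of $G_\infty$, and Lebesgue measure is invariant under its left and right translations.

An absolutely continuous curve $\sigma$ in $G_\infty$ is \emph{horizontal} if $\dot\sigma(s)$ is, for almost every $s$, the left translate of a vector $\xi(s)\in V_1$. We call $\xi=\pi\dot\sigma$ its \emph{control}. Fix any norm on $V_1$. The distance $d_\infty$ is the infimum of $\int|\xi|$ over horizontal curves with given endpoints. It is a left-invariant geodesic distance, it induces the usual topology, and its closed balls are compact. We write $\|\bx\|=d_\infty(e,\bx)$, so that $\|\delta_\lambda\bx\|=\lambda\|\bx\|$.

The horizontal gradient $\nabla_\cH\varphi(\bx)\in V_1^*$ is the linear form $\xi\mapsto\frac{d}{ds}\varphi(\bx\cdot s\xi)|_{s=0}$. A continuous function $u$ is a \emph{viscosity solution} of \eqref{HJ} if, for every $C^1$ function $\varphi$, the quantity $\partial_t\varphi+\bH(\nabla_\cH\varphi)$ is $\le0$ at the local maxima of $u-\varphi$ with $t>0$, and $\ge0$ at its local minima with $t>0$.

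\subsection{Tonelli Hamiltonians and Plane Waves}
A Tonelli Hamiltonian is of class $C^2$, has positive definite Hessian along the fibres, and is uniformly superlinear. The Lagrangian $L$ has the same properties and descends to the closed manifold $M$. Mather's functions $\alpha:H^1(M;\R)\to\R$ and $\beta:H_1(M;\R)\to\R$ are convex, superlinear and conjugate to each other \cite{Mather}. We use the solvability of the cell problem in the following form.

\begin{Theorem}[Weak KAM theorem, Fathi \cite{Fathi97}]\label{wkam}
For every smooth closed $1$-form $\omega$ on $M$ there is a Lipschitz function $w:M\to\R$ such that, for all $x\in M$ and $t>0$,
\[
w(x)-t\,\alpha([\omega])=\inf\Big\{w(c(0))+\int_0^t\big(L(c,\dot c)-\omega(\dot c)\big)ds\ \Big|\ c\in C^1([0,t],M),\ c(t)=x\Big\}.
\]
\end{Theorem}

Fix $x_0\in X$. If a loop in $M$ lifts to a path from $x_0$ to $\g x_0$, then $q$ sends its homology class to $\pi(\g)$. This defines the linear map $q$, which is onto because $\G$ is co-compact in $G$. So $\bG$ is finite, convex and superlinear. Its conjugate is
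\[
\bG^*(p)=\sup_{h}\{p(qh)-\beta(h)\}=\alpha(q^*p)=\bH(p).
\]

Let $S^\e_tf(x)$ denote the right-hand side of \eqref{lax} with initial datum $f$, and let $S^\e_0f=f$. Rounding corners shows that piecewise $C^1$ curves give the same infimum. Hence $S^\e_{t+s}=S^\e_tS^\e_s$.

\begin{Lem}\label{waves}
For every $p\in V_1^*$ there is a Lipschitz function $W:X\to\R$ such that
\[
W(\g x_0)=p(\pi\g)\quad(\g\in\G),\qquad S^\e_t(\e W)=\e W-t\bH(p)\quad(\e,t>0).
\]
\end{Lem}

\begin{proof}
Let $\omega$ represent $q^*p$, let $w$ be given by Theorem \ref{wkam}, and lift both to $X$. The integral of $\omega$ along any path from $x_0$ to $\g x_0$ is $p(\pi\g)$. In particular $\omega$ is exact on $X$, and we may put $W(x)=\int_{x_0}^x\omega+w(x)-w(x_0)$. Theorem \ref{wkam} says that $S^1_tW=W-t\bH(p)$. A linear change of time gives $S^\e_t(\e W)=\e S^1_{t/\e}W$.
\end{proof}

\section{Coarse Geometry of the Rescaled Spaces}\label{geometry}

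\begin{Theorem}[Guivarc'h \cite{Gui}; see {\cite[Section 2]{Bre}}]
Let $|\cdot|_U$ be the word length on $G$ with respect to a compact symmetric neighbourhood $U$ of $e$. There is $C\ge1$ such that $C^{-1}\|g\|-C\le|g|_U\le C\|g\|+C$ for all $g\in G$.
\end{Theorem}

By the \v Svarc--Milnor lemma, the inclusion $\G\to G$ and the orbit map $\G\to X$ are quasi-isometries for a word metric on $\G$. So, after enlarging $C$, the same bounds hold for $d(x_0,gx_0)$ when $g\in\G$. Taking $g=\g^{-1}*\g'$ and multiplying by $\e$, we get for all $\g,\g'\in\G$
\begin{equation}\label{coarse}
C^{-1}\big\|(\delta_\e\g)^{-1}*_\e\delta_\e\g'\big\|-C\e\ \le\ d_\e(\g x_0,\g'x_0)\ \le\ C\big\|(\delta_\e\g)^{-1}*_\e\delta_\e\g'\big\|+C\e .
\end{equation}

The rescaling maps and the notion of convergence are those of \cite{Sor}. Fix a compact fundamental domain $\Omega$ for $\G$ in $G$. For $\bx\in G_\infty$, choose $h_\e(\bx)\in\G$ with $\delta_{1/\e}\bx\in h_\e(\bx)*\Omega$, and put $j_\e\bx:=h_\e(\bx)x_0\in X$. Since $\delta_\e h_\e(\bx)\in\bx*_\e\delta_\e(\Omega^{-1})$, \eqref{products} gives
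\begin{equation}\label{heps}
\delta_\e h_\e(\bx)\longrightarrow\bx\qquad\text{locally uniformly.}
\end{equation}

\begin{Def}\label{defconv}
Functions $F_\e:X\to\R$ converge locally uniformly to $F:G_\infty\to\R$ if $F_\e\circ j_\e\to F$ uniformly on compact sets. The same definition applies to functions that also depend on time.
\end{Def}

\begin{Lem}\label{spaces}
{\rm(a)} Locally uniformly in $\bx,\by\in G_\infty$, as $\e\to0$,
\[
C^{-1}d_\infty(\bx,\by)-o(1)\le d_\e(j_\e\bx,j_\e\by)\le C\,d_\infty(\bx,\by)+o(1).
\]
{\rm(b)} Suppose that $d_\e(j_\e\bx,y_\e)\le R$ along a sequence $\e\to0$. Then there is $\by$ with $d_\infty(\bx,\by)\le CR$ such that $d_\e(j_\e\by,y_\e)\to0$ along a subsequence.
\end{Lem}

\begin{proof}
Part (a) follows by inserting \eqref{products} and \eqref{heps} into \eqref{coarse}. For (b), choose $\g_\e\in\G$ with $d(\g_\e x_0,y_\e)\le\operatorname{diam}M$. The distances $d_\e(x_0,\g_\e x_0)$ are bounded, so $\delta_\e\g_\e$ is bounded by \eqref{coarse}. Let $\by$ be its limit along a subsequence. Then \eqref{products}--\eqref{heps} give $d_\e(j_\e\by,\g_\e x_0)\to0$, and (a) gives the bound on $d_\infty(\bx,\by)$.
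\end{proof}

\section{Homogenization and Proof of the Main Theorem}\label{proofsec}

\subsection{Outline of the Proof}
In subsections \ref{rescaled} and \ref{limit} we show that the $v^\e$ have subsequential limits, and that each limit solves \eqref{HJ}. This is the whole homogenization argument. Subsections \ref{betasec} and \ref{hopfsec} take place in $G_\infty$ and replace the appeal to \cite{BCP}. They show that every solution of \eqref{HJ} is given by the Hopf--Lax formula.

\subsection{The Rescaled Equation}\label{rescaled}

\begin{Lem}\label{semigroup}
For every $\Lambda\ge0$ there is $K$, independent of $\e$, with the following properties. Let $f,g$ be $\Lambda$-Lipschitz on $(X,d_\e)$.
\begin{itemize}
\item[(a)] $|S^\e_tf(x)-S^\e_sf(y)|\le K\big(d_\e(x,y)+|t-s|\big)$ for all $x,y\in X$ and $s,t\ge0$.
\item[(b)] For all $x\in X$ and $t>0$ there is $y\in X$ such that
\[
d_\e(x,y)\le Kt\qquad\text{and}\qquad S^\e_tf(x)-S^\e_tg(x)=f(y)-g(y).
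\]
\end{itemize}
\end{Lem}

\begin{proof}
Write $S^\e_tf(x)=\inf_y\{f(y)+\phi^\e(y,x,t)\}$, where $\phi^\e(y,x,t)$ is the infimum of $\int_0^tL(c,\e\dot c)\,ds$ over curves from $y$ to $x$. Choose $B>0$ such that $L(x,v)\ge(\Lambda+1)|v|-B$ for all $(x,v)$, and $L(x,v)\le B$ when $|v|\le1$. Put $K=2B$. Then
\begin{equation}\label{action}
\phi^\e(y,x,t)\ge(\Lambda+1)d_\e(x,y)-Bt,\qquad\text{and}\qquad\phi^\e(y,x,t)\le Bt\ \text{ if }d_\e(x,y)\le t.
\end{equation}
So $f(y)+\phi^\e(y,x,t)$ is at least $f(x)+d_\e(x,y)-Bt$, and for $y=x$ it is at most $f(x)+Bt$. Hence $|S^\e_tf-f|\le Bt$, and the infimum may be restricted to the ball $\{y:d_\e(x,y)\le Kt\}$.

The same ball serves for $g$. Therefore $S^\e_tf(x)-S^\e_tg(x)$ lies between the minimum and the maximum of $f-g$ on this ball. The ball is compact and connected, which proves (b).

The operator $S^\e_t$ preserves order and commutes with adding constants. Applying it to $f-B\tau\le S^\e_\tau f\le f+B\tau$ gives $|S^\e_{t+\tau}f-S^\e_tf|\le B\tau$. With $\tau=d_\e(x,y)$, this and \eqref{action} give
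\[
S^\e_tf(x)\le S^\e_{t+\tau}f(x)+B\tau\le S^\e_tf(y)+2B\tau,
\]
which proves (a).
\end{proof}

\subsection{The Limit Problem}\label{limit}

\begin{Prop}\label{limits}
Every sequence $\e\to0$ has a subsequence along which $v^\e$ converges, locally uniformly on $G_\infty\times[0,\infty)$, to a Lipschitz viscosity solution $u$ of \eqref{HJ} with $u(\cdot,0)=\bar f$.
\end{Prop}

\begin{proof}
By Lemmas \ref{semigroup}(a) and \ref{spaces}(a), we have locally uniformly
\[
|v^\e(j_\e\bx,t)-v^\e(j_\e\by,s)|\le K\big(C\,d_\infty(\bx,\by)+|t-s|\big)+o(1).
\]
Moreover $v^\e(j_\e\bx,0)\to\bar f(\bx)$. As in the Arzel\`a--Ascoli theorem, a subsequence converges on a countable dense set, and hence locally uniformly, to a Lipschitz function $u$ with $u(\cdot,0)=\bar f$.

Let $\varphi$ be of class $C^1$, and fix $(\bx,t)$ with $t>0$. Put $p=\nabla_\cH\varphi(\bx,t)$ and let $W$ be given by Lemma \ref{waves}. By \eqref{heps},
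\[
\e W(j_\e\by)=p\big(\pi\delta_\e h_\e(\by)\big)\longrightarrow p(\pi\by)\qquad\text{for every }\by\in G_\infty .
\]
Let $0<\tau<t$. The functions $v^\e(\cdot,t-\tau)$ and $\e W$ are Lipschitz on $(X,d_\e)$, with a constant independent of $\e$ and $\tau$. Apply Lemma \ref{semigroup}(b) to them, at the point $j_\e\bx$ and with time $\tau$. We obtain points $y_\e$ with $d_\e(j_\e\bx,y_\e)\le K'\tau$ and
\[
v^\e(j_\e\bx,t)-\e W(j_\e\bx)+\tau\bH(p)=v^\e(y_\e,t-\tau)-\e W(y_\e),
\]
where $K'$ is independent of $\e$ and $\tau$. By Lemma \ref{spaces}(b), along a further subsequence we may replace $y_\e$ by $j_\e\by_\tau$ with an error $o(1)$, for some $\by_\tau$ with $d_\infty(\bx,\by_\tau)\le CK'\tau$. In the limit,
\begin{equation}\label{meanvalue}
u(\bx,t)-u(\by_\tau,t-\tau)=p(\pi\bx-\pi\by_\tau)-\tau\bH(p).
\end{equation}

Now let $\tau\to0$. We have $\by_\tau=\bx\cdot\delta_\tau z_\tau$ with $z_\tau$ bounded. In the vector space $\fg$,
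\[
\delta_\tau z_\tau=\pi(\delta_\tau z_\tau)+O(\tau^2)=\pi\by_\tau-\pi\bx+O(\tau^2).
\]
So Taylor's formula for $(z,s)\mapsto\varphi(\bx\cdot z,s)$ gives
\begin{equation}\label{taylor}
\varphi(\bx,t)-\varphi(\by_\tau,t-\tau)=p(\pi\bx-\pi\by_\tau)+\tau\,\partial_t\varphi(\bx,t)+o(\tau).
\end{equation}
Subtracting \eqref{taylor} from \eqref{meanvalue}, we find
\[
(u-\varphi)(\bx,t)-(u-\varphi)(\by_\tau,t-\tau)=-\tau\big(\partial_t\varphi(\bx,t)+\bH(p)\big)+o(\tau).
\]
For small $\tau$, the left-hand side is $\ge0$ if $(\bx,t)$ is a local maximum of $u-\varphi$, and $\le0$ if it is a local minimum. Both viscosity inequalities follow.
\end{proof}

\subsection{Generalized Mather's $\beta$-Function}\label{betasec}
In this subsection and the next, all points lie in $G_\infty$ and we drop the bars. For $t>0$ let
\[
\ell(x,t):=\inf\Big\{\int_0^t\bG(\xi(s))\,ds\ \Big|\ \xi\text{ is the control of a horizontal curve from $e$ to $x$}\Big\}.
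\]
We call this integral the \emph{cost} of $\xi$, and we define $\bL:=\ell(\cdot,1)$. The rescaling $\sigma\mapsto\delta_t\sigma(\cdot/t)$ and concatenation of curves give, respectively,
\begin{equation}\label{ell}
\ell(x,t)=t\bL(\delta_{1/t}x),\qquad\ell(xy,t+s)\le\ell(x,t)+\ell(y,s).
\end{equation}
These two relations imply the convexity of $\bL$ stated in i). Its superlinearity follows by integrating $\bG(\xi)\ge A|\xi|-B$. A geodesic of constant speed gives $\bL(x)\le\max_{|\xi|\le\|x\|}\bG(\xi)$.

\begin{Lem}\label{cost}
{\rm(a)} The function $\ell$ is continuous on $G_\infty\times(0,\infty)$.

\noindent{\rm(b)} For every $T>0$, we have $\ell(x,t)-\ell(x,t+1)\to+\infty$ as $\|x\|\to\infty$, uniformly in $t\in(0,T]$.
\end{Lem}

\begin{proof}
Let $\xi$ be a control on $[0,t]$, and let $\lambda:[0,t]\to[\frac12,\infty)$ be integrable. Taking $\int_0^s\lambda$ as the new time gives a horizontal curve with the same endpoints, with duration $\int_0^t\lambda$ and cost $\int_0^t\lambda\,\bG(\xi/\lambda)$.

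(a) Let $x,y$ lie in a fixed ball, with $\eta:=d_\infty(x,y)\le\frac14$. By superlinearity there is $N>0$, depending only on the ball, such that every control on $[0,1]$ of cost at most $\bL(x)+1$ satisfies $\int|\xi|\le N$. Take such a control leading to $x$. Then $|\xi|\le2N$ on some set of measure $2\eta$. Choose $\lambda=\frac12$ on this set and $\lambda=1$ elsewhere. This saves time $\eta$, which we use to follow a unit speed geodesic from $x$ to $y$. Each of the two operations changes the cost by $O(\eta)$. So $\bL(y)\le\bL(x)+O(\eta)$, and $\bL$ is locally Lipschitz. Now use \eqref{ell}.

(b) Fix $N>0$. The subdifferential of $\bH$ is bounded on the compact set $\{\bH\le N\}$. By convex duality, there is therefore $R>0$ such that $\bH(p)>N$ whenever $p\in\partial\bG(\zeta)$ and $|\zeta|=R$. For such $\zeta$ and $p$, and for $\lambda\ge1$,
\[
\bG(\lambda\zeta)\ge\lambda p(\zeta)-\bH(p)=\lambda\bG(\zeta)+(\lambda-1)\bH(p)\ge\lambda\bG(\zeta)+(\lambda-1)N .
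\]
Let $\|x\|\ge R(T+1)$ and $t\le T$. Every control on $[0,t]$ leading to $x$ satisfies $\int_0^t(|\xi|/R-1)\ge1$. So there is a set $E\subset\{|\xi|>R\}$ with $\int_E(|\xi|/R-1)=1$. Choose $\lambda=|\xi|/R$ on $E$ and $\lambda=1$ elsewhere. The duration becomes $t+1$. By the displayed inequality with $\zeta=\xi/\lambda$, the cost drops by at least $N$. Hence $\ell(x,t+1)\le\ell(x,t)-N$.
\end{proof}

\subsection{The Hopf--Lax Formula}\label{hopfsec}

\begin{Prop}\label{hopf}
Let $u:G_\infty\times[0,\infty)\to\R$ be a continuous viscosity solution of \eqref{HJ}. Then
\[
u(x,t)=\inf_{y\in G_\infty}\big\{u(y,0)+\ell(y^{-1}x,t)\big\}\qquad(x\in G_\infty,\ t>0).
\]
\end{Prop}

\begin{proof}
\emph{Upper bound.} We show that
\begin{equation}\label{dom}
u(x,t)-u(y,s)\le\ell(y^{-1}x,t-s)\qquad(x,y\in G_\infty,\ 0\le s<t).
\end{equation}
Fix $\xi\in V_1$ and put $w(z,s)=u(z\cdot s\xi,s)-s\bG(\xi)$. The map $(z,s)\mapsto(z\cdot s\xi,s)$ is a diffeomorphism, and $p(\xi)-\bG(\xi)\le\bH(p)$ for all $p$. By the chain rule for test functions, $w$ is a viscosity subsolution of $\partial_sw=0$.

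It follows that $w$ is nonincreasing in $s$. Indeed, suppose that $w(z_0,b)-w(z_0,a)>\eta>0$ with $0\le a<b$. Using a Euclidean norm on $\fg$, consider
\[
w(z,s)-k|z-z_0|^2-\frac{\eta}{b+1-s}\qquad\text{on }\{|z-z_0|\le1\}\times[a,b+1).
\]
For large $k$, its value at $(z_0,b)$ exceeds all its values with $s=a$ or $|z-z_0|=1$. So it has an interior maximum. There the subsolution property gives $\eta/(b+1-s)^2\le0$, which is false.

By concatenation, the increment of $u$ along a horizontal curve with piecewise constant control is at most its cost. Given any integrable control, replace it by its averages over $n$ equal subintervals. By Jensen's inequality this does not increase the cost. As $n\to\infty$ the new controls converge in $L^1$, so the endpoints converge by Gronwall's inequality. Since $u$ is continuous, \eqref{dom} follows.

\smallskip
\emph{Lower bound.} Fix $(x,t)$ and let $m$ be the infimum in the statement. Suppose that $u(x,t)<m$. Put
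\[
\psi(y,s):=-\ell(y^{-1}x,t-s)\qquad(s<t).
\]
Then $u-\psi\ge m$ at $s=0$. Since $\ell(e,\tau)\le\tau\bG(0)$, we can choose $0<a<b<t$ and $\eta>0$ such that
\begin{equation}\label{gap}
(u-\psi)(x,a)+\frac{\eta}{b-a}<m .
\end{equation}
By \eqref{dom} at time $t+1$,
\[
(u-\psi)(y,s)\ge u(x,t+1)-\ell(y^{-1}x,t+1-s)+\ell(y^{-1}x,t-s).
\]
So Lemma \ref{cost}(b) provides a closed ball $D$ centred at $x$ such that $u-\psi\ge m$ on $\partial D\times[0,b]$.

We now smooth $\psi$. By \eqref{ell}, for $\xi\in V_1$ and $0<\tau<t-s$,
\begin{equation}\label{psi}
\psi(y\cdot\tau\xi,s+\tau)-\psi(y,s)\le\ell(\tau\xi,\tau)\le\tau\bG(\xi).
\end{equation}
Let $\tilde\psi(y,s)=\iint\psi(zy,s+s')\,\kappa(z,s')\,dz\,ds'$, where $\kappa$ is a smooth probability density supported near $(e,0)$. This function is smooth near $D\times[0,b]$. By Lemma \ref{cost}(a), it tends to $\psi$ uniformly on $D\times[0,b]$ as the support of $\kappa$ shrinks. Left translations commute with right translations, so $\tilde\psi$ also satisfies \eqref{psi} for small $\tau$. Dividing by $\tau$, letting $\tau\to0$ and taking the supremum over $\xi$, we get
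\[
\partial_s\tilde\psi+\bH(\nabla_\cH\tilde\psi)\le0 .
\]
If $\tilde\psi$ is close enough to $\psi$, then by \eqref{gap} the function $u-\tilde\psi+\eta/(b-s)$ attains its minimum over $D\times[0,b)$ at a point with $y\notin\partial D$ and $s>0$. There the supersolution property gives $\partial_s\tilde\psi+\bH(\nabla_\cH\tilde\psi)\ge\eta/(b-s)^2>0$, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}
The function $\bL$ of subsection \ref{betasec} is given by the formula in ii), and we saw there that it is finite, convex and superlinear. By Proposition \ref{hopf} and \eqref{ell}, every continuous viscosity solution of \eqref{HJ} with initial datum $\bar f$ equals $\bv$. By Proposition \ref{limits}, every sequence $\e\to0$ has a subsequence along which $v^\e$ converges locally uniformly to such a solution. Hence $\bv$ is a solution, it is the only one, and the whole family $v^\e$ converges to it. This proves i), ii) and iii). \qed

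\begin{Rem}
Viscosity solutions on Carnot groups are sometimes defined with test functions for which only $\partial_t\varphi$ and $\nabla_\cH\varphi$ are required to exist and be continuous. The theorem holds for that definition too. For such functions, \eqref{taylor} follows by integrating along a geodesic, while Proposition \ref{hopf} uses only smooth test functions.
\end{Rem}

\appendix
\section{Rescaled Ma\~n\'e Potentials}\label{app}

In \cite{Sor} the function $\bL$ arises as a limit of the minimal actions $\phi^\e$. This description follows from the Main Theorem.

\begin{Prop}
For all $\bx\in G_\infty$ and $T>0$, we have $\phi^\e(x_0,j_\e\bx,T)\to\ell(\bx,T)=T\bL(\delta_{1/T}\bx)$.
\end{Prop}

\begin{proof}
By Lemma \ref{spaces}(a) and \eqref{coarse}, every sequence $\e\to0$ has a subsequence along which $d_\e(x_0,\cdot)$ converges locally uniformly to a function $\rho$ with $C^{-1}\|\cdot\|\le\rho\le C\|\cdot\|$. It suffices to argue along such a subsequence. For $f_\e=k\,d_\e(x_0,\cdot)$ with $k>0$, the Main Theorem gives
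\[
S^\e_tf_\e(j_\e\bx)\longrightarrow m_k(t):=\inf_{\by}\big\{k\rho(\by)+\ell(\by^{-1}\bx,t)\big\}.
\]
Since $\ell(\cdot,t)$ is continuous and bounded below, $m_k(t)$ increases to $\ell(\bx,t)$ as $k\to\infty$. From $\phi^\e(x_0,\cdot,T)\ge S^\e_Tf_\e$ we deduce that $\liminf\phi^\e(x_0,j_\e\bx,T)\ge\ell(\bx,T)$.

Conversely, fix $\eta\in(0,T)$, and let $y_\e$ realize the infimum defining $S^\e_{T-\eta}f_\e(j_\e\bx)$ up to an error $\e$. Take $B$ as in \eqref{action} with $\Lambda=0$. Then $k\,d_\e(x_0,y_\e)\le\ell(\bx,T-\eta)+BT+o(1)$. If $k$ is large, it follows that $d_\e(x_0,y_\e)\le\eta$ for small $\e$. Therefore
\[
\phi^\e(x_0,j_\e\bx,T)\le B\eta+\phi^\e(y_\e,j_\e\bx,T-\eta)\le B\eta+\ell(\bx,T-\eta)+o(1).
\]
Let $\e\to0$ and then $\eta\to0$.
\end{proof}

\end{document}
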